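\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\one}{\mathds 1}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{On the Fredholm Determinant Solution\\ of the Fuji--Suzuki--Tsuda System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Fredholm determinant formula of Gavrylenko, Iorgov and Lisovyy for the tau function of the Fuji--Suzuki--Tsuda system. Time enters the relevant operator only through a dilation. The logarithmic derivative of the determinant is therefore the trace of the dilation generator against a Cauchy kernel, and two terms of a Taylor series identify this trace with the Hamiltonian. Neither Widom's variational formula nor the Lax pair is needed. The same argument covers the multivariate system.

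\medskip\noindent
\emph{Key words:} isomonodromic deformations; tau functions; Fredholm determinants

\noindent
\emph{Mathematics Subject Classification:} 33E17; 34M55; 34M56
\end{abstract}

\section{Introduction}

This note simplifies the proof of the Fredholm determinant formula for the tau function of the Fuji--Suzuki--Tsuda system FST$_N$, due to Gavrylenko, Iorgov and Lisovyy \cite[Theorem~4.2]{GIL}. The system \cite{FS,Tsuda} governs monodromy preserving deformations of $N\times N$ Fuchsian systems with poles at $0$, $t$, $1$, $\infty$ whose residues at $t$ and $1$ have rank one. At $N=2$ one recovers Painlev\'e~VI. The formula expresses the generic tau function through an operator with a ${}_NF_{N-1}$ kernel, acting on a circle $\cC$ that separates $0$, $t$ from $1$, $\infty$.

The heart of the formula is a factorization of the 4-point tau function into two 3-point tau functions and a determinant. We know of two proofs of this factorization, both descending from Palmer's description of tau functions by spaces of boundary values \cite{Palmer}:
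\begin{itemize}\itemsep=0pt
\item \emph{Plemelj operators.} Gavrylenko and Lisovyy \cite{GL} cut the sphere into pairs of pants and differentiate a ratio of projections attached to the whole sphere and to its pieces.
\item \emph{Widom constants.} Cafasso, Gavrylenko and Lisovyy \cite{CGL} rewrite the determinant in terms of block Toeplitz operators and invert these by means of two Wiener--Hopf factorizations. This yields Widom's variational formula \cite{Widom}, which is then reduced to the Jimbo--Miwa--Ueno differential by a local computation at the poles.
\end{itemize}
The second proof is the one invoked in \cite{GIL}, and it is the simplest known to us. Its framework remains the standard one, see for instance \cite{DR}.

We keep the cutting of the sphere and the graph description of boundary spaces from these works, and replace the computation of the derivative. Let $\partial_z\Phi=\Phi A$ have monodromy $\re^{2\pi\ri\Sg}$ along $\cC$, and put $\Psi=(-z)^{-\Sg}\Phi$. The 3-point solution with poles $0$, $t$, $\infty$ is a function of $z/t$. Hence the operator $U$ under the determinant evolves by a commutator with $L=z\partial_z+\Sg+\frac12$, and one finds
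\begin{gather}\label{idea}
t\partial_t\ln\det U=\Tr L\big(\Pi_+-\Psi\Pi_+\Psi^{-1}\big)=\frac1{2\pi\ri}\oint_{\cC}\frac z2\Tr A^2(z)\,\rd z-\frac12\Tr\Sg^2,
\end{gather}
where $\Pi_+$ projects on non-negative Fourier modes. The first equality is cyclicity of the trace and the second is Taylor's formula. The right side gives the Hamiltonian and the power-law prefactor at once. Toeplitz operators and Widom's formula do not appear, $\Phi$ is never differentiated in $t$, and the only residues taken in evaluating \eqref{idea} are those of a rational function.

The ideas behind \eqref{idea} have a history. It is an operator form of the dilation Ward identity for free fermions, where $\frac12\Tr A^2$ arises from the short-distance expansion of the two-point function \cite[Section~3.3.4]{Teschner}. The action of vector fields on Segal--Wilson tau functions is studied in \cite{GO}, and the relation of the Sugawara construction to isomonodromy in \cite{BF}. In \cite[Section~2.2]{CGL} the resolvent of the operator is expressed through the Riemann--Hilbert solution, and the Euler operator is used to find the Fourier coefficients of its kernel. Our contribution is to turn the Ward identity into an elementary proof of the determinant formula.

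Section~\ref{s2} contains the setting and two classical facts about monodromy. In Section~\ref{s3} we obtain the 3-point solutions, which \cite{GIL} lists without proof, as Wronskian matrices of the scalar hypergeometric equation. The main result is Theorem~\ref{main}, and Section~\ref{s5} extends it to any number of poles. No result of \cite{GIL,CGL,GL} is assumed. We do not revisit the series expansions that \cite{GIL} deduces from the determinant.

\section{Semi-degenerate Fuchsian system and its monodromy}\label{s2}

Consider the $N\times N$ system
\begin{gather}\label{sys}
\partial_z\Phi=\Phi A(z),\qquad A(z)=\frac{A_0}{z}+\frac{A_t}{z-t}+\frac{A_1}{z-1},\qquad A_\infty=-A_0-A_t-A_1 .
\end{gather}
The eigenvalues of $A_\nu$ form a diagonal matrix $\Theta_\nu$. For $\nu=t,1$ the residue $A_\nu$ has rank one, so that $\Theta_\nu=\diag(\Lambda_\nu,0,\dots,0)$, and we assume non-resonance: $\Lambda_\nu\notin\Zb\setminus\{0\}$.

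For $0<t<1$, take a base point on the negative axis and use principal powers of $-z$ there. Loops reach $0$ and $\infty$ along this axis, and reach $t$ and $1$ through the upper half-plane. Continuation in the positive sense around $\nu$ sends $\Phi$ to $M_\nu\Phi$, and $M_0M_tM_1M_\infty=\one$. For other points of the universal cover of $0<|t|<1$, loops and branches are transported by continuity.

A solution of FST$_N$ is a family of systems \eqref{sys} in which the $\Theta_\nu$ and, for a suitable choice of $\Phi$, the $M_\nu$ do not depend on $t$. Its tau function \cite{JMU} is defined by
\begin{gather}\label{tau}
\partial_t\ln\tau_{\mathrm{FST}}(t)=\tfrac12\Res_{z=t}\Tr A^2(z).
\end{gather}

Call a pair of diagonal matrices $\alpha=\diag(\alpha_k)$, $\beta=\diag(\beta_k)$ \emph{admissible} if
\begin{gather*}
\alpha_j-\alpha_k\notin\Zb,\quad \beta_j-\beta_k\notin\Zb\quad\text{for } j\ne k,\qquad \alpha_j+\beta_k\notin\Zb\quad\text{for all } j,k .
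\end{gather*}
We impose the genericity conditions of \cite{GIL}. Namely, $M_0M_t$ is conjugate to $\re^{2\pi\ri\Sg}$ with $\Sg$ diagonal, and
\begin{gather}\label{gen}
\Tr\Sg=\Tr\Theta_0+\Lambda_t=-\Tr\Theta_\infty-\Lambda_1,\qquad (-\Sg,\Theta_0)\text{ and }(\Sg,\Theta_\infty)\text{ are admissible}.
\end{gather}
There is no restriction on the real parts of the entries of $\Sg$.

\begin{Lemma}\label{local}
Let two systems have simple poles at $a\in\mathbb P^1$, and let their residues have the same eigenvalues, no two of which differ by a non-zero integer. If fundamental solutions $\Phi$, $\tilde\Phi$ have the same monodromy $M$ around $a$, then $\tilde\Phi^{-1}\Phi$ is holomorphic and invertible at $a$. If a residue has rank one, then $M-\one$ has rank at most one.
\end{Lemma}

\begin{proof}
By the Frobenius theorem, $\Phi=\zeta^{X}G(\zeta)$ in a local coordinate $\zeta$, where $X$ is conjugate to the residue and $G$ is holomorphic and invertible. Thus $M=\re^{2\pi\ri X}$, which gives the claim on the rank. By non-resonance, $2\pi\ri X=\ln M$ for a branch of the logarithm near $\operatorname{Spec}M$ that depends only on the eigenvalues of the residue. So $\tilde\Phi$ has the same $X$, and the factor $\zeta^X$ cancels.
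\end{proof}

The second fact is a form of Levelt's rigidity, cf.\ \cite{BH} and \cite[Lemma~3.1]{GIL}.

\begin{Lemma}\label{rigid}
Let $E=\diag(e_k)$ have distinct entries, and let $M-E$ and $\tilde M-E$ have rank at most one. Suppose that $M$ and $\tilde M$ have the same characteristic polynomial, and that it vanishes at no $e_k$. Then $M=D^{-1}\tilde MD$ for a diagonal $D$ with $\det D=1$.
\end{Lemma}

\begin{proof}
Write $M=E+xy$ and $\tilde M=E+\tilde x\tilde y$, with columns $x$, $\tilde x$ and rows $y$, $\tilde y$. We have
$\det(e_k-M)=-x_ky_k\prod_{l\ne k}(e_k-e_l)$, so $x_ky_k=\tilde x_k\tilde y_k\ne0$. Take for $D$ a scalar multiple of $\diag(\tilde x_k/x_k)$.
\end{proof}

\section{Hypergeometric 3-point solutions}\label{s3}

Fix an admissible pair $(\alpha,\beta)$, and put
\begin{gather*}
\vartheta=z\partial_z,\qquad p(s)=\prod_k(s-\alpha_k),\qquad q(s)=\prod_k(s+\beta_k),\qquad \ell_m(s)=\prod_{k\ne m}\frac{s-\alpha_k}{\alpha_m-\alpha_k}.
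\end{gather*}
The hypergeometric equation $p(\vartheta)y=zq(\vartheta)y$ has the basis of solutions
\begin{gather*}
y_j^{\alpha,\beta}(z)=(-z)^{\alpha_j}\sum_{n\ge0}c_{j,n}z^n,\qquad c_{j,n}=\prod_k\frac{(\alpha_j+\beta_k)_n}{(1+\alpha_j-\alpha_k)_n},
\end{gather*}
which we arrange in a column $y^{\alpha,\beta}(z)$. The equation is invariant under $z\mapsto1/z$, $\alpha\leftrightarrow\beta$, so $y^{\beta,\alpha}(1/z)$ is another basis. Thomae's formula \cite{Thomae}, \cite[Section~16.8]{DLMF} relates the two for $z\notin[0,\infty)$:
\begin{gather}\label{thomae}
y^{\alpha,\beta}(z)=S_{\alpha,\beta}\,y^{\beta,\alpha}(1/z),\qquad
(S_{\alpha,\beta})_{lj}=\prod_{k\ne l}\frac{\Gamma(1+\alpha_l-\alpha_k)}{\Gamma(1-\beta_j-\alpha_k)}\prod_{k\ne j}\frac{\Gamma(\beta_k-\beta_j)}{\Gamma(\beta_k+\alpha_l)} .
\end{gather}
Using it twice gives $S_{\alpha,\beta}^{-1}=S_{\beta,\alpha}$.

We recall the usual Barnes derivation of \eqref{thomae}. Integrate
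\begin{gather*}
F(s)=\frac{\pi(-z)^s}{\sin\pi(s-\alpha_l)}\prod_k\frac{\Gamma(s+\beta_k)}{\Gamma(1+s-\alpha_k)}
\end{gather*}
from $-\ri\infty$ to $\ri\infty$, keeping the poles $\alpha_l+n$ to the right and the poles $-\beta_j-n$ to the left ($n\ge0$). By Stirling's formula, the integral converges for $|\arg(-z)|<\pi$. It may be closed on the right for $|z|<1$ and on the left for $|z|>1$. Since $p(s+1)F(s+1)=zq(s)F(s)$, the residues along each string of poles sum to a multiple of $y_l^{\alpha,\beta}(z)$ or $y_j^{\beta,\alpha}(1/z)$. Hence $(S_{\alpha,\beta})_{lj}$ is the value of $-\Res_{s=-\beta_j}F/\Res_{s=\alpha_l}F$ at $z=-1$. By the reflection formula for $\Gamma$, this is \eqref{thomae}.

Now form the Wronskian matrix of $y^{\alpha,\beta}$ with the Lagrange polynomials $\ell_m(\vartheta)$ in place of the powers of $\vartheta$:
\begin{gather}\label{wr}
(\Phi_{\alpha,\beta})_{jm}=\ell_m(\vartheta)y_j^{\alpha,\beta},\qquad \Phi_{\alpha,\beta}(z)=(-z)^{\alpha}\Psi_{\alpha,\beta}(z).
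\end{gather}
Thus $(\Psi_{\alpha,\beta})_{jm}=\sum_n\ell_m(\alpha_j+n)c_{j,n}z^n$ and $\Psi_{\alpha,\beta}(0)=\one$. Absorbing $\ell_m(\alpha_j+n)$ into the Pochhammer symbols gives the form used in \cite{GIL}:
\begin{gather}\label{hyp}
(\Psi_{\alpha,\beta}(z))_{jm}=\left(\frac{q(\alpha_j)\,z}{(1+\alpha_j-\alpha_m)p'(\alpha_m)}\right)^{1-\delta_{jm}}
{}_NF_{N-1}\left(\genfrac{}{}{0pt}{0}{\{1-\delta_{jm}+\alpha_j+\beta_k\}_{k}}{\{1+\alpha_j-\alpha_k+\delta_{mk}-\delta_{jm}\}_{k\ne j}}\,\Bigg|\,z\right).
\end{gather}

\begin{Lemma}\label{three}
$\Phi_{\alpha,\beta}$ is a fundamental solution of a Fuchsian system with poles $0$, $1$, $\infty$. The residues at $0$ and $\infty$ have spectra $\alpha$ and $\beta$, and the residue at $1$ has rank one and trace $-\Tr(\alpha+\beta)$. The monodromies around $0$ and $\infty$ are $\re^{2\pi\ri\alpha}$ and $S_{\alpha,\beta}\re^{2\pi\ri\beta}S_{\beta,\alpha}$. The matrix $\Psi_{\alpha,\beta}$ is holomorphic and invertible for $|z|<1$.
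\end{Lemma}

\begin{proof}
Define a column $u$ and a row $v$ by $u_k=q(\alpha_k)$ and $v_m=1/p'(\alpha_m)$. Lagrange interpolation gives
\begin{gather*}
q(s)=p(s)+\sum_ku_k\ell_k(s),\qquad (s-\alpha_m)\ell_m(s)=v_mp(s).
\end{gather*}
The first identity turns the hypergeometric equation into $(1-z)p(\vartheta)y^{\alpha,\beta}=z\Phi_{\alpha,\beta}u$. The second then gives
\begin{gather*}
\partial_z\Phi_{\alpha,\beta}=\Phi_{\alpha,\beta}\left(\frac\alpha z-\frac{uv}{z-1}\right).
\end{gather*}
The residue at $\infty$ is $uv-\alpha$. Its spectrum is $\beta$, because $\det(s-\alpha+uv)=p(s)+\sum_ku_k\ell_k(s)=q(s)$. The trace at $1$ follows since the residues sum to zero. As $\Psi_{\alpha,\beta}(0)=\one$, the solution is fundamental and $\Psi_{\alpha,\beta}$ is invertible throughout the disk. Finally, $\Phi_{\alpha,\beta}$ has the same monodromy as $y^{\alpha,\beta}$, which is read off from \eqref{thomae}.
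\end{proof}

\section{Fredholm determinant representation of the tau function}\label{s4}

Let $\cC$ be the anticlockwise circle $|z|=R$ with $|t|<R<1$. Write $H=L^2(\cC,\Cb^N)=H_+\oplus H_-$, where $H_+$ is spanned by the non-negative powers of $z$ and $H_-$ by the negative ones. Let $\Pi_\pm$ be the corresponding projections. Integral kernels are taken with respect to $\rd z'/2\pi\ri$. If a matrix function $F$ is holomorphic and invertible near $\cC$, Cauchy's formula shows that
\begin{gather}\label{cauchy}
\Pi_+-F\Pi_+F^{-1}\quad\text{has the holomorphic kernel}\quad\frac{F(z)F(z')^{-1}-\one}{z-z'} .
\end{gather}

We call an operator \emph{smoothing} if its kernel is smooth, that is, if its Fourier matrix decays rapidly. Such an operator is of trace class, and its trace is the integral of the matrix trace of the kernel along the diagonal. Put
\begin{gather*}
L=z\partial_z+\Sg+\tfrac12 .
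\end{gather*}
This operator is diagonal in the Fourier basis, with entries of linear growth. Let $X$ be smoothing, and let $Y$ be a polynomial in $L$, diagonal projections and smoothing operators. Then $XY$ and $YX$ are smoothing, and $\Tr[X,Y]=0$ because the double series converges absolutely. If $U=\one+X$ is invertible, then $U^{-1}-\one=-X+XU^{-1}X$ is smoothing as well.

The next two lemmas give the two equalities in \eqref{idea}.

\begin{Lemma}\label{ward}
Let $U(t)$ be invertible, and let $U(t)-\one$ have a smooth kernel depending holomorphically on $t$. Suppose that $t\partial_tU=[U,L]\Pi$ for a projection $\Pi$ diagonal in the Fourier basis. Then
\begin{gather*}
t\partial_t\ln\det U=\Tr L\big(\Pi-U\Pi U^{-1}\big).
\end{gather*}
\end{Lemma}

\begin{proof}
The left side is $\Tr U^{-1}[U,L]\Pi$, and
$U^{-1}[U,L]\Pi-L\big(\Pi-U\Pi U^{-1}\big)=\big[LU\Pi,\,U^{-1}-\one\big]$
has trace zero.
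\end{proof}

\begin{Lemma}\label{taylor}
Let $\partial_z\Phi=\Phi A$ near $\cC$, and let $\Psi=(-z)^{-\Sg}\Phi$ be single-valued and invertible there. Then
\begin{gather*}
\Tr L\big(\Pi_+-\Psi\Pi_+\Psi^{-1}\big)=\frac1{2\pi\ri}\oint_\cC\frac z2\Tr A^2(z)\,\rd z-\frac12\Tr\Sg^2 .
\end{gather*}
\end{Lemma}

\begin{proof}
Put $B=\partial_z\Psi\,\Psi^{-1}=\Psi A\Psi^{-1}-\Sg/z$. The kernel \eqref{cauchy} for $F=\Psi$ equals
\begin{gather*}
B(z')+\tfrac12(z-z')\big(\partial_zB+B^2\big)(z')+O\big((z-z')^2\big).
\end{gather*}
Apply $L$ in the variable $z$, set $z'=z$ and take the matrix trace. The result is
\begin{gather*}
\Tr\left[\frac z2\big(\partial_zB+B^2\big)+\Big(\Sg+\frac12\Big)B\right]=\frac12\partial_z(z\Tr B)+\frac z2\Tr A^2-\frac1{2z}\Tr\Sg^2 .
\end{gather*}
Now integrate over $\cC$.
\end{proof}

We can now prove the theorem of Gavrylenko, Iorgov and Lisovyy.

\begin{Theorem}\label{main}
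Consider a solution of {\rm FST}$_N$ whose monodromy satisfies \eqref{gen}. There is a constant diagonal matrix $D$ with $\det D=1$ such that, after an overall conjugation,
\begin{gather}
M_0=D^{-1}S_{-\Sg,\Theta_0}\re^{2\pi\ri\Theta_0}S_{\Theta_0,-\Sg}D,\qquad
M_\infty=S_{\Sg,\Theta_\infty}\re^{2\pi\ri\Theta_\infty}S_{\Theta_\infty,\Sg},\nonumber\\
M_0M_t=(M_1M_\infty)^{-1}=\re^{2\pi\ri\Sg}.\label{mon}
\end{gather}
With this $D$, put
\begin{gather*}
\Psi_+(z)=\Psi_{\Sg,\Theta_\infty}(z),\qquad \Psi_-(z)=D^{-1}t^{-\Sg}\Psi_{-\Sg,\Theta_0}(t/z),\qquad
\mathsf a_{\pm\mp}(z,z')=\pm\frac{\one-\Psi_\pm(z)\Psi_\pm(z')^{-1}}{z-z'} .
\end{gather*}
These kernels define operators $\mathsf a_{\pm\mp}\colon H_\mp\to H_\pm$, and for $0<|t|<1$
\begin{gather}\label{det}
\tau_{\mathrm{FST}}(t)=\operatorname{const}\cdot\, t^{\frac12\Tr(\Sg^2-\Theta_0^2-\Theta_t^2)}\det\begin{pmatrix}\one&\mathsf a_{+-}\\ \mathsf a_{-+}&\one\end{pmatrix}.
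\end{gather}
\end{Theorem}

\begin{proof}
\emph{Step 1: matching the monodromy.} For any invertible diagonal $D$, the functions $\Phi_\pm=(-z)^{\Sg}\Psi_\pm$ are
\begin{gather*}
\Phi_+(z)=\Phi_{\Sg,\Theta_\infty}(z),\qquad \Phi_-(z)=D^{-1}\Phi_{-\Sg,\Theta_0}(t/z).
\end{gather*}
By Lemma~\ref{three} and \eqref{gen}, they solve Fuchsian systems whose residues have the same eigenvalues as those of \eqref{sys}, at $1$, $\infty$ for $\Phi_+$ and at $0$, $t$ for $\Phi_-$. Both have monodromy $E=\re^{2\pi\ri\Sg}$ along $\cC$. The matrices $M_0$ and $M_\infty$ in \eqref{mon} are the monodromies of $\Phi_-$ at $0$ and of $\Phi_+$ at $\infty$.

Choose a solution $\Phi$ of \eqref{sys} with $M_0M_t=E$. By Lemma~\ref{local}, its monodromies $M_\infty^{-1}=EM_1$ and $M_0=EM_t^{-1}$ differ from $E$ by matrices of rank at most one, and so do their counterparts for $\Phi_\pm$. Admissibility lets us apply Lemma~\ref{rigid} twice. First multiply $\Phi$ on the left by a diagonal matrix so that $M_\infty$ agrees with its counterpart. Then choose $D$ so that $M_0$ does. This proves \eqref{mon}, and $M_t$, $M_1$ now agree too.

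By Lemma~\ref{local}, $\Phi_-^{-1}\Phi$ is holomorphic and invertible for $|z|<1$, and $\Phi_+^{-1}\Phi$ is so for $|t|<|z|\le\infty$. For $\Psi=(-z)^{-\Sg}\Phi$ this yields
\begin{gather}\label{spaces}
\Psi_-H_+=\Psi H_+,\qquad \Psi_+H_-=\Psi H_- .
\end{gather}

\emph{Step 2: two projections.} By \eqref{cauchy},
\begin{gather*}
P_{\rm in}:=\Psi_-\Pi_+\Psi_-^{-1}=\Pi_+-\mathsf a_{-+},\qquad P_{\rm out}:=\Psi_+\Pi_-\Psi_+^{-1}=\Pi_--\mathsf a_{+-}.
\end{gather*}
Lemma~\ref{three} gives $\Psi_\pm H_\pm=H_\pm$. Together with \eqref{spaces}, this says that $P_{\rm in}$ projects on $\Psi H_+$ along $H_-$, and $P_{\rm out}$ projects on $\Psi H_-$ along $H_+$. In particular, $\mathsf a_{\pm\mp}$ vanishes on $H_\pm$ and takes values in $H_\pm$. The operator
\begin{gather*}
U=P_{\rm in}+P_{\rm out}=\one-\mathsf a_{+-}-\mathsf a_{-+}
\end{gather*}
is conjugate by $\Pi_+-\Pi_-$ to the one in \eqref{det}. It maps $H_\pm$ bijectively onto $\Psi H_\pm$. Hence it is invertible, and
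\begin{gather}\label{conj}
U\Pi_+=P_{\rm in},\qquad U\Pi_+U^{-1}=\Psi\Pi_+\Psi^{-1}.
\end{gather}

\emph{Step 3: dilation.} The determinant does not depend on $R$, since the kernels are holomorphic, and we keep $R$ fixed locally in $t$. Then only $P_{\rm in}$ depends on $t$. By its definition, $\Psi_-$ satisfies $t\partial_t\Psi_-=-z\partial_z\Psi_--\Sg\Psi_-$. As an identity of operators, this reads $t\partial_t\Psi_-=\Psi_-(\vartheta+\frac12)-L\Psi_-$. Since $\vartheta$ commutes with $\Pi_+$, we obtain
\begin{gather*}
t\partial_tU=t\partial_tP_{\rm in}=[P_{\rm in},L]=[U,L]\Pi_+ .
\end{gather*}
Lemmas~\ref{ward} and~\ref{taylor}, with \eqref{conj}, now give \eqref{idea}. The residues of $\frac z2\Tr A^2$ at $0$ and $t$ are $\frac12\Tr\Theta_0^2$ and, by \eqref{tau}, $\frac12\Tr\Theta_t^2+t\partial_t\ln\tau_{\mathrm{FST}}$. Therefore
\begin{gather*}
t\partial_t\ln\det U=t\partial_t\ln\tau_{\mathrm{FST}}-\tfrac12\Tr\big(\Sg^2-\Theta_0^2-\Theta_t^2\big),
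\end{gather*}
which integrates to \eqref{det}.
\end{proof}

\begin{Remark}
Steps 2 and 3 make no use of the ranks of $A_t$ and $A_1$. They prove the factorization of \cite{GL,CGL} for any 4-point system for which matching 3-point solutions exist.
\end{Remark}

\begin{Remark}
Conversely, take any $\Sg$ satisfying \eqref{gen}, any $D$, and any $t$ at which the determinant is non-zero. Then a system \eqref{sys} with monodromy \eqref{mon} exists. Indeed, Birkhoff's theorem \cite[Chapter~8]{PS} gives $\Psi_-^{-1}\Psi_+=G_+z^\kappa G_-^{-1}$, where $\kappa$ is an integer diagonal matrix and $G_+$, $G_-$ are holomorphic and invertible inside and outside $\cC$, respectively. Invertibility of $U$ means that $H=\Psi_-H_+\oplus\Psi_+H_-$. Equivalently $H=H_+\oplus z^\kappa H_-$, which forces $\kappa=0$. The required solution is $\Phi=\Phi_-G_+=\Phi_+G_-$.
\end{Remark}

\section{Multivariate extension}\label{s5}

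Now let $A(z)=\sum_{k=0}^{n-2}A_k/(z-z_k)$, with $z_0=0<|z_1|<\dots<|z_{n-2}|$ and $z_{n-2}=1$. Let $A_1,\dots,A_{n-2}$ have rank one and traces $\Lambda_k\notin\Zb\setminus\{0\}$. The tau function of an isomonodromic family satisfies $\partial_{z_k}\ln\tau=\frac12\Res_{z=z_k}\Tr A^2$. With loops chosen as before, assume that
\begin{gather*}
M_0\cdots M_k=S_k\re^{2\pi\ri\Sg_k}S_k^{-1},\qquad \Sg_0=\Theta_0,\qquad \Sg_{n-2}=-\Theta_\infty,\qquad \Tr\Sg_k=\Tr\Sg_{k-1}+\Lambda_k,
\end{gather*}
and that all pairs $(\Sg_{k-1},-\Sg_k)$ are admissible. By Lemmas~\ref{rigid} and~\ref{three}, we can rescale the columns of each $S_{k-1}$ so that
\begin{gather*}
\Phi^{[k]}(z)=S_{k-1}\Phi_{\Sg_{k-1},-\Sg_k}(z/z_k),\qquad k=1,\dots,n-2,
\end{gather*}
has monodromies $M_0\cdots M_{k-1}$ and $M_k$ around $0$ and $z_k$. Then $S_k=S_{k-1}S_{\Sg_{k-1},-\Sg_k}D_k$ for some diagonal matrices $D_k$, which take over the role of $D$.

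For $l=1,\dots,n-3$, choose a circle $\cC_l$ centered at $0$ between $z_l$ and $z_{l+1}$. Let $\cT^{[k]}$ be the component of their complement in $\mathbb P^1$ that contains $z_k$. Put $H=\bigoplus_lL^2(\cC_l,\Cb^N)$. On $\cC_l$, set
\begin{gather*}
L=z\partial_z+\Sg_l+\tfrac12,\qquad \Psi=(-z)^{-\Sg_l}S_l^{-1}\Phi,\qquad \Psi^{[k]}=(-z)^{-\Sg_l}S_l^{-1}\Phi^{[k]}\quad\text{for } l=k-1,k .
\end{gather*}
On the remaining circles set $\Psi^{[k]}=\one$.

Let $\Pi^{[k]}$ project on the negative modes on $\cC_{k-1}$ and the non-negative modes on $\cC_k$, omitting a circle that is absent. These projections sum to $\one$. The modes in $\Pi^{[k]}f$ add up to a function holomorphic in $\cT^{[k]}$. Let $Q^{[k]}f$ be its boundary values on $\partial\cT^{[k]}$, extended by zero to the other circles. Thus $Q^{[k]}$ is the Cauchy projection of $\cT^{[k]}$, and $\ker Q^{[k]}=\ker\Pi^{[k]}$. Define
\begin{gather*}
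P^{[k]}=\Psi^{[k]}Q^{[k]}\big(\Psi^{[k]}\big)^{-1},\qquad U=\sum_kP^{[k]} .
\end{gather*}
For $z\in\cC_l$ and $z'\in\cC_{l'}$ on the positively oriented boundary of $\cT^{[k]}$, the operator $P^{[k]}-\Pi^{[k]}$ has the kernel
\begin{gather*}
\frac{\Psi^{[k]}(z)\Psi^{[k]}(z')^{-1}-\delta_{ll'}\one}{z'-z}.
\end{gather*}
So $U$ is the block operator of \cite[Section~7]{GIL}, up to the ordering of the blocks and the normalization of the $D_k$.

\begin{Theorem}\label{multi}
Under these assumptions,
\begin{gather*}
\tau(z_1,\dots,z_{n-3})=\operatorname{const}\cdot\prod_{k=1}^{n-3}z_k^{\frac12(\Tr\Sg_k^2-\Tr\Sg_{k-1}^2-\Lambda_k^2)}\,\det U .
\end{gather*}
\end{Theorem}

\begin{proof}
By Lemma~\ref{local}, $(\Phi^{[k]})^{-1}\Phi$ is holomorphic and invertible on the closure of $\cT^{[k]}$. The same lemma shows that $\Psi^{[k]}$ continues holomorphically and invertibly to the inside of $\cC_{k-1}$ and to the outside of $\cC_k$. Hence $P^{[k]}$ projects on $\Psi\operatorname{im}Q^{[k]}$ along $\ker\Pi^{[k]}$, and $U\Pi^{[k]}=P^{[k]}$.

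The operator $V=\sum_kQ^{[k]}$ preserves the space of all non-negative modes and the space of all negative modes. On each of them it is unitriangular with respect to the circles. So $V$ is invertible, and $V\Pi^{[k]}V^{-1}$ has the same diagonal blocks as $\Pi^{[k]}$. Both $U$ and $\Psi V$ map $\operatorname{im}\Pi^{[k]}$ bijectively onto $\Psi\operatorname{im}Q^{[k]}$, for every $k$. Therefore $U$ is invertible, and $U\Pi^{[k]}U^{-1}=\Psi V\Pi^{[k]}V^{-1}\Psi^{-1}$ has the same diagonal blocks as $\Psi\Pi^{[k]}\Psi^{-1}$.

Only $P^{[k]}$ depends on $z_k$, and $\vartheta$ commutes with $Q^{[k]}$. As in Step~3, $z_k\partial_{z_k}U=[P^{[k]},L]=[U,L]\Pi^{[k]}$. Lemma~\ref{ward} holds verbatim on $H$. Applying Lemma~\ref{taylor} on $\cC_k$ and $\cC_{k-1}$, we get
\begin{gather*}
z_k\partial_{z_k}\ln\det U=\Tr L\big(\Pi^{[k]}-\Psi\Pi^{[k]}\Psi^{-1}\big)=\Res_{z=z_k}\frac z2\Tr A^2-\frac12\Tr\big(\Sg_k^2-\Sg_{k-1}^2\big).
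\end{gather*}
For $k=1$, the term $\frac12\Tr\Sg_0^2$ is supplied by the residue at $0$. The residue at $z_k$ equals $\frac12\Lambda_k^2+z_k\partial_{z_k}\ln\tau$, and the theorem follows.
\end{proof}

\end{document}
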